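\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\DeclareMathOperator{\inj}{inj}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\title{A Sharp Density Threshold for Tur\'an Colourings\\ in Ramsey Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey multiplicity problem asks for an edge colouring of a large clique with as few monochromatic copies of a graph $H$ as possible. Fox and Wigderson, and later Hyde, Lee and Noel, proved that Tur\'an colourings are optimal for certain graphs in which almost every vertex is a leaf. We determine how dense a graph with this property can be. For any number of colours and any $k\geq4$, there is a $d$-connected $k$-chromatic graph for which the iterated Tur\'an colouring is optimal if and only if $2^d<(k-1)^2$. More generally, every large connected Sidorenko graph of average degree at most $2\log_2(k-1)-\varepsilon$ becomes such an example when one fixed $k$-chromatic graph is attached to it. We also find the sharp threshold in the off-diagonal setting. These results answer all four questions of Hyde, Lee and Noel.
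\end{abstract}

\section{Introduction}

How few monochromatic copies of a fixed graph $H$ can a colouring of the edges of $K_n$ have? The \emph{Ramsey multiplicity constant} $c_q(H)$ is the limit, as $n\to\infty$, of the least possible proportion of labelled copies of $H$ that are monochromatic when $q$ colours are used. A random colouring gives $c_2(H)\leq 2^{1-e(H)}$. Goodman~\cite{Goodman} showed that this is tight for the triangle. Conjectures of Erd\H{o}s~\cite{Erdos} and of Burr and Rosta~\cite{BR} that it is tight for all cliques and for all graphs were refuted by Thomason~\cite{Thomason} and Sidorenko~\cite{Sid89}.

A second construction, which Fox~\cite{Fox} showed can be far better, is the \emph{Tur\'an colouring}. Suppose that $H$ is connected and $k$-chromatic. Split the vertices into $k-1$ red cliques, as equal in size as possible, and colour the remaining edges blue. With more colours, we can split each clique again in the same way, which gives
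\begin{equation}\label{eq:turan}
c_q(H)\leq (k-1)^{-(q-1)(v(H)-1)}.
\end{equation}
The graph $H$ is \emph{multiplicity good} if equality holds for $q=2$. It is a \emph{bonbon} if, for large $n$, the Tur\'an colouring is the only optimal $2$-colouring, up to exchanging the colours.

\begin{thm}[Fox and Wigderson~\cite{FW}]\label{th:FW}
Let $F$ be a connected graph with $\chi(F)\geq4$ and with an edge whose deletion lowers the chromatic number. Then attaching sufficiently many pendant edges to $F$ produces a bonbon.
\end{thm}

Hyde, Lee and Noel~\cite{HLN} extended Theorem~\ref{th:FW} to pairs $(H_1,H_2)$, where one minimizes a weighted sum of the numbers of red copies of $H_1$ and blue copies of $H_2$. In both papers almost every vertex is a leaf, and the proofs rely on this because they count copies by means of degrees. Hyde, Lee and Noel asked whether any bonbon, or even any multiplicity good graph with chromatic number at least four, has minimum degree at least two~\cite[Questions 6.3 and 6.4]{HLN}. We determine exactly which minimum degrees are possible. The answer does not depend on the number of colours.

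\begin{thm}\label{th:degree}
For integers $k\geq4$, $q\geq2$ and $d\geq1$, the following are equivalent:
\begin{enumerate}[(a)]
\item $2^d<(k-1)^2$;
\item some $k$-chromatic bonbon has minimum degree at least $d$;
\item some $d$-connected $k$-chromatic graph attains equality in \eqref{eq:turan}.
\end{enumerate}
\end{thm}

The examples come from a much more general result. A bipartite graph $B$ is \emph{Sidorenko} if its homomorphism density in every graph of edge density $p$ is at least $p^{e(B)}$. Trees, even cycles, complete bipartite graphs and grids are Sidorenko~\cite{Sid93,KLL}, although a bipartite graph that is not has recently been announced~\cite{OpenAI}. Let $F$ be a graph with $d$ distinguished vertices, called \emph{terminals}. A \emph{graft of $B$ on $F$} is obtained from the disjoint union of $B$ and $F$ by adding any non-empty matching between the terminals and $V(B)$.

\begin{thm}\label{th:graft}
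For all $k\geq4$, $q\geq2$, $d\geq1$ and $\varepsilon>0$, there is a $d$-connected graph $F$ with $d$ terminals for which the following holds. Let $B$ be a sufficiently large connected bipartite graph such that either
\begin{enumerate}[(i)]
\item $B$ is Sidorenko and $e(B)\leq(\log_2(k-1)-\varepsilon)v(B)$, or
\item $e(B)\leq(\log_2(k-1)-\frac12-\varepsilon)v(B)$.
\end{enumerate}
Then every graft $H$ of $B$ on $F$ is $k$-chromatic and attains equality in \eqref{eq:turan}. Moreover, for large $n$, every optimal $q$-colouring of $K_n$ has a vertex partition into $(k-1)^{q-1}$ monochromatic cliques, with sizes differing by at most one, which contain all monochromatic copies of $H$.
\end{thm}

The constant $\log_2(k-1)$ in (i) is best possible, as no connected $k$-chromatic graph with at least $\log_2(k-1)v(H)$ edges attains equality in \eqref{eq:turan}. The threshold can also be found for pairs; the definitions are recalled in Section~\ref{sec:defs}.

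\begin{thm}\label{th:pairs}
For integers $k_1,k_2\geq4$ and $d_1,d_2\geq2$, the following are equivalent:
\begin{enumerate}[(a)]
\item $(k_2-1)^{-2/d_1}+(k_1-1)^{-2/d_2}<1$;
\item there is a bonbon pair $(H_1,H_2)$ in which $H_i$ is $k_i$-chromatic and has minimum degree at least $d_i$;
\item there is a multiplicity good pair $(H_1,H_2)$ in which $H_i$ is $k_i$-chromatic and $d_i$-connected.
\end{enumerate}
\end{thm}

A pair of $2$-connected graphs is never a bonbon pair (Lemma~\ref{lem:bridge}). Hence multiplicity good graphs and pairs of chromatic number at least four need not be bonbons or bonbon pairs. This answers the other two questions of~\cite{HLN}, Questions 6.1 and 6.2, in the negative.

In contrast to Theorem~\ref{th:FW}, our graph $F$ is specially constructed. Some restriction on $F$ is unavoidable: even $K_k$ can fail when $B$ is cubic.

\begin{prop}\label{prop:clique}
Let $d\geq3$ and let $k$ be sufficiently large in terms of $d$. Suppose that a connected $k$-chromatic graph $H$ contains $K_k$ and has a $d$-regular bipartite subgraph on at least $0.9v(H)$ vertices. Then $H$ is not multiplicity good.
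\end{prop}

Section~\ref{sec:defs} states a single result, Theorem~\ref{th:main}, which yields all of our examples. We construct $F$ in Section~\ref{sec:core}. As in~\cite{FW,HLN}, we then find the approximate structure of an optimal colouring (Section~\ref{sec:rough}) before finding its exact structure (Section~\ref{sec:exact}). Section~\ref{sec:neg} contains the colourings that show sharpness, and Section~\ref{sec:concl} lists some open problems.

\section{Formal Definitions}\label{sec:defs}

We write $t(H,G)$ for the probability that a random map $V(H)\to V(G)$ is a homomorphism, and $t_{\inj}(H,G)$ for the same probability for a random injection. Copies are always labelled, and $(n)_j=n(n-1)\cdots(n-j+1)$.

Fix integers $q\geq2$ and $r_1,\dots,r_q\geq3$, and put
\[\Pi:=r_1\cdots r_q,\qquad a_i:=r_i/\Pi.\]
A \emph{colouring} $G=(G_1,\dots,G_q)$ is a partition of the edges of $K_n$ into $q$ spanning subgraphs. Let $H_i$ be a connected graph with $v_i$ vertices and chromatic number $r_i+1$. We give each copy of $H_i$ in $G_i$ the \emph{weight} $a_i^{1-v_i}/(n)_{v_i}$, so that the total weight is
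\[m(G):=\sum_{i=1}^q a_i^{1-v_i}\,t_{\inj}(H_i,G_i).\]
For $q=2$ this is the quantity studied in~\cite{HLN}. (For a disconnected graph, the $1$ in the exponent is replaced there by the number of components.) The pair $(H_1,H_2)$ is \emph{multiplicity good} if $m(G)\geq1-o(1)$ for all $G$. It is a \emph{bonbon pair} if, for large $n$, in every minimizer of $m$ some $G_i$ is a Tur\'an graph with $r_i$ parts. Every bonbon pair is multiplicity good.

For more colours there are several competing versions of the Tur\'an colouring. A \emph{line in direction $i$} in the box $[r_1]\times\dots\times[r_q]$ is a set of $r_i$ points that agree outside coordinate $i$. Two lines are disjoint exactly when they differ in a coordinate that is the direction of neither.

\begin{defn}
Partition the box into lines $\ell_1,\dots,\ell_s$, with directions $c(1),\dots,c(s)$, and partition $V(K_n)$ into sets $A_1,\dots,A_s$. A \emph{box colouring} gives colour $c(b)$ to all edges inside $A_b$, and gives each edge between $A_b$ and $A_{b'}$ a colour $i\notin\{c(b),c(b')\}$ such that $\ell_b$ and $\ell_{b'}$ differ in coordinate $i$.
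\end{defn}

The analogues with all $r_i=2$ are the hypercube colourings of Jenssen and Skokan~\cite{JS}. In a box colouring, the parts with $c(b)=i$ are components of $G_i$, and the rest of $G_i$ is $r_i$-colourable. So every copy of $H_i$ in $G_i$ lies inside a part. Parallel lines and equal parts give $m(G)=1+o(1)$.

\begin{defn}
A graph $B$ is \emph{$\sigma$-Sidorenko} if $t(B,G)\geq t(K_2,G)^{\sigma v(B)}$ for every graph $G$.
\end{defn}

Taking $G$ to be $K_2$ or a random graph shows that such a $B$ is bipartite and has at most $\sigma v(B)$ edges.

\begin{thm}\label{th:main}
Let $d\geq1$ and $\alpha\in(0,1]$, and let $\sigma_1,\dots,\sigma_q\geq1$ satisfy
\begin{equation}\label{eq:cond}
r_j^{-1/\sigma_i}+r_i^{-1/\sigma_j}<1\qquad\text{for all }i\neq j.
\end{equation}
Then there are an integer $v_0$ and $d$-connected graphs $F_1,\dots,F_q$ with $d$ terminals each, where $F_i=F_j$ if $r_i=r_j$, with the following property. For each $i$, let $H_i$ be a graft on $F_i$ of a connected $\sigma_i$-Sidorenko graph $B_i$ with at least $v_0$ vertices, and suppose that $\min_i v(H_i)\geq\alpha\max_i v(H_i)$. Then $\chi(H_i)=r_i+1$. Moreover, if $n$ is large and $G$ minimizes $m$, then $G$ agrees inside every part with some box colouring whose parts have at least $n/\Pi$ vertices, and every copy of $H_i$ in $G_i$ lies inside a part. In particular, this box colouring also minimizes $m$.
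\end{thm}

\section{Proof of Theorem~\ref{th:main}: The Construction}\label{sec:core}

In this section, fix $r\geq3$, $d\geq1$ and $M>r$. Call a graph \emph{rich} if its fractional chromatic number $\chi_f$ exceeds $r$, and \emph{covered} if each of its vertices lies in an $r$-clique. We want an $(r+1)$-chromatic graph that maps to every small graph of the following kind.

\begin{defn}
An \emph{obstruction} is a graph $K^+$ with a specified clique $R$ of at most two vertices such that $K:=K^+-R$ is connected and either
\begin{itemize}
\item $R=\emptyset$ and $K$ is rich, or
\item $K$ is covered, every vertex of $R$ has a neighbour in $K$, and $\chi(K^+)>r$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:core}
There is a $d$-connected graph $F=F(r,d,M)$ with $d$ terminals such that
\begin{enumerate}[(a)]
\item every graft of a bipartite graph on $F$ has chromatic number $r+1$, and
\item for every obstruction with $v(K)\leq M$ and all $y_1,\dots,y_d\in V(K)$, there is a homomorphism $F\to K^+$ that sends the $l$th terminal to $y_l$ for each $l$ and sends exactly one vertex to each vertex of $R$.
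\end{enumerate}
\end{lem}

The construction uses the product $K\times K'$, in which $(x,y)$ and $(x',y')$ are adjacent when $xx'\in E(K)$ and $yy'\in E(K')$. The idea of multiplying together all graphs that a colouring might contain is due to Burr, Erd\H{o}s and Lov\'asz~\cite{BEL}. Zhu used it to prove their conjecture on chromatic Ramsey numbers, by means of the following theorem.

\begin{thm}[Zhu~\cite{Zhu}]\label{th:zhu}
For all graphs $K$ and $K'$, $\chi_f(K\times K')=\min\{\chi_f(K),\chi_f(K')\}$.
\end{thm}

The next lemma follows arguments of Greenwell and Lov\'asz~\cite{GL}.

\begin{lem}\label{lem:rigid}
Let $K$ and $K'$ be connected, let $K$ be covered, and let $\varphi$ be a proper $r$-colouring of $K\times K'$. If $\chi(K')>r$, then $\varphi$ depends only on the first coordinate. If $K'$ is covered, then $\varphi$ depends on only one coordinate.
\end{lem}

\begin{proof}
Call an $r$-clique $X$ of $K$ \emph{active} if $X\times\{y\}$ receives all $r$ colours for some $y$. In that case $\varphi(x,y')=\varphi(x,y)$ is forced for every $x\in X$ and every neighbour $y'$ of $y$. By connectivity, $\varphi(x,\cdot)$ is constant for each $x\in X$. So if all $r$-cliques of $K$ are active, then $\varphi$ depends only on the first coordinate.

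Suppose that $X$ is not active. For each $y$, choose a colour $\psi(y)$ that appears twice on $X\times\{y\}$. This colour is absent from $X\times\{y'\}$ whenever $yy'\in E(K')$. Thus $\psi$ is a proper $r$-colouring of $K'$, which proves the first assertion. Also, if $Y$ is an $r$-clique of $K'$ and $y\in Y$, then $\psi(y)$ is the only colour available on $X\times\{y\}$. Hence $Y$ is active, in the symmetric sense.

If $K'$ is covered and $\varphi$ depends on both coordinates, then each factor has an inactive $r$-clique, and so each has an active one, say $X$ and $Y$. But then $\varphi$ is constant on $X\times Y$, while $X\times\{y\}$ receives $r$ colours for every $y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
For $S,T\subseteq V(K)$, form $K(S,T)$ by adding to $K$ two adjacent vertices $u$ and $w$, joined to $S$ and to $T$, respectively. List all tuples $(K,S,T,y_1,\dots,y_d)$, up to isomorphism, in which $K$ is connected with at most $M$ vertices, $S$ and $T$ are non-empty, $y_l\in V(K)$, and either $K$ is rich, or $K$ is covered and $\chi(K(S,T))>r$. Let $P$ be the product of the graphs $K$ over this list. Let $S^*$ and $T^*$ be the products of the sets $S$ and of the sets $T$, and let $y_l^*\in V(P)$ have the vertices $y_l$ as its coordinates. Obtain $F$ from $P(S^*,T^*)$ by replacing each vertex of $P$ with $d$ non-adjacent twins. The $l$th terminal is the $l$th twin of $y_l^*$.

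A product of connected non-bipartite graphs is connected and non-bipartite. Hence the blow-up of $P$ is $d$-connected, and so is $F$, since $u$ and $w$ each have at least $d$ neighbours in that blow-up.

Suppose that $P(S^*,T^*)$ has a proper $r$-colouring. The product of the rich factors is not $r$-colourable, by Theorem~\ref{th:zhu}. The other factors are covered, as are their products. By repeated use of Lemma~\ref{lem:rigid}, the colouring of $P$ depends only on one factor $K$, which is not rich. The projection to $K$ maps $E(P)$, $S^*$ and $T^*$ onto $E(K)$, $S$ and $T$. So $K(S,T)$ is $r$-colourable, a contradiction. Thus $\chi(F)>r$. On the other hand, the tuple $(K_r,[r-1],[r-1],3,\dots,3)$ is on the list. Projecting to it gives a proper $(r+1)$-colouring of $F$ in which all terminals have colour $3$. This extends to any graft of a bipartite graph, proving (a).

If $|R|=2$, then $K^+$ has the form $K(S,T)$, and a projection proves (b). If $R=\{x\}$, choose a neighbour $z$ of $x$. If $R=\emptyset$, choose any edge $xz$ of $K$. In both cases, let $S$ and $T$ be the sets of neighbours of $x$ and $z$ in $K$. Then $(K,S,T,y_1,\dots,y_d)$ is on the list. Project to $K(S,T)$, and then send $u$ to $x$ and $w$ to $z$.
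\end{proof}

\begin{cor}\label{cor:count}
Let $K^+$, $R$ and $y_1,\dots,y_d$ be as in Lemma~\ref{lem:core}(b). Let $\Gamma$ be an $n$-vertex graph in which $R$ is also a clique, and let $x_1,\dots,x_d\in V(\Gamma)$. Suppose that at least $\beta n^{v(K)}$ homomorphisms $K^+\to\Gamma$ fix $R$ pointwise and send each $y_l$ to a neighbour of $x_l$. Then at least $\beta^{v(F)^M}n^{v(F)-|R|}$ homomorphisms $F\to\Gamma$ have $R$ in their image and send the $l$th terminal to a neighbour of $x_l$ for each $l$.
\end{cor}

\begin{proof}
A random map $V(K)\to V(\Gamma)$ meets the stated constraints with probability at least $\beta$. Replace one vertex of $K$ by $v(F)$ twins, each subject to the same constraints. By Jensen's inequality, the new probability is at least the $v(F)$th power of the old one. After doing this for every vertex of $K$, the probability is at least $\beta^{v(F)^M}$. By Lemma~\ref{lem:core}(b), the resulting blow-up of $K^+$ has a copy of $F$ that contains $R$ and whose $l$th terminal is a twin of $y_l$.
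\end{proof}

\section{Proof of Theorem~\ref{th:main}: Rough Structure}\label{sec:rough}

From now on, fix the parameters of Theorem~\ref{th:main}. When we work in colour $i$, the terms of Section~\ref{sec:core} refer to $r=r_i$.

\begin{defn}
An \emph{$\eta$-frame} of a colouring consists of disjoint vertex sets $A_1,\dots,A_s$, colours $c(1),\dots,c(s)$ with $\sum_b r_{c(b)}=\Pi$, and, for each $b\in[s]$ and $i\neq c(b)$, a \emph{row} $L(b,i)\subseteq\{b':c(b')\neq i\}$ of size $r_i$ containing $b$. An edge is \emph{wrong} if it
\begin{itemize}
\item lies inside $A_b$ and does not have colour $c(b)$,
\item joins distinct sets $A_b$ and $A_{b'}$ and has colour $c(b)$ or $c(b')$, or
\item joins two distinct sets of a row $L(b,i)$ and does not have colour $i$.
\end{itemize}
We require that $\bigl||A_b|-a_{c(b)}n\bigr|\leq\eta n$ for all $b$, that at most $\eta n$ vertices lie outside $\bigcup_bA_b$, and that every vertex lies on at most $\eta n$ wrong edges.
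\end{defn}

\begin{lem}\label{lem:rough}
For every $\eta>0$, the following holds for all sufficiently large $M$. For each $i$, let $H_i$ be a graft on $F_i=F(r_i,d,M)$ of a $\sigma_i$-Sidorenko graph $B_i$ with $v(B_i)\geq Mv(F_i)^M$. If $n\geq M$, then every colouring $G$ of $K_n$ with $t(H_i,G_i)\leq3a_i^{v_i-1}$ for all $i$ has an $\eta$-frame.
\end{lem}

Here is an outline. We pass to a limit and split each colour into components. In a component that contains a rich graph, copies of $B_i$ extend to copies of $H_i$. There must therefore be few copies of $B_i$, and this bounds a certain norm of the component. The other components can be fractionally $r_i$-coloured. We choose a random independent set from each of these fractional colourings and apply the norm bounds to the vertices that survive. Condition \eqref{eq:cond} forces equality throughout, and the frame is read off from the case of equality.

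We use standard facts about graphons from~\cite{Lovasz}. We write $|A|$ for Lebesgue measure, put $\langle f,Uf\rangle=\iint f(x)U(x,y)f(y)\,dx\,dy$, and ignore null sets. Every graphon vanishes outside the squares $C\times C$ of countably many disjoint \emph{components} $C$, and the infinite random graph sampled from one component is almost surely connected; see Janson~\cite{Janson}.

\subsection{Two Facts About Graphons}

The first fact is an application of the tensor power trick. A closely related operator norm condition is studied by Li, Lin, Liu and Zhang~\cite{LLLZ}.

\begin{lem}\label{lem:norm}
Let $B$ be $\sigma$-Sidorenko, where $\sigma\geq1$, and let $p=2\sigma/(2\sigma-1)$. For every graphon $U$ and bounded measurable $f\geq0$,
\[\langle f,Uf\rangle\leq t(B,U)^{1/(\sigma v(B))}\|f\|_p^2.\]
\end{lem}

\begin{proof}
Put $\tau=t(B,U)^{1/(\sigma v(B))}$. The $\sigma$-Sidorenko inequality extends to graphons by continuity. Applying it to the restriction of $U^{\otimes N}$ to a set $S\subseteq[0,1]^N$ gives
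\[\langle\one_S,U^{\otimes N}\one_S\rangle\leq\tau^N|S|^{2-1/\sigma}=\tau^N|S|^{2/p}.\]
We may assume that $f$ takes finitely many values and that $I:=\langle f,Uf\rangle>0$. Let $(X,Y)$ have density $f(x)U(x,y)f(y)/I$, and let $\mu=\E\log f(X)=\E\log f(Y)$. Fix $\varepsilon>0$, and let $S$ be the set on which $e^{N(\mu-\varepsilon)}\leq f^{\otimes N}\leq e^{N(\mu+\varepsilon)}$. Then $|S|\leq e^{-pN(\mu-\varepsilon)}\|f\|_p^{pN}$. For large $N$, the law of large numbers gives
\[I^N/2\leq e^{2N(\mu+\varepsilon)}\langle\one_S,U^{\otimes N}\one_S\rangle\leq e^{4N\varepsilon}\tau^N\|f\|_p^{2N}.\]
Take $N$th roots, and let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

The second fact is a form of fractional colouring for graphons, a notion developed by Hladk\'y and Rocha~\cite{HR}.

\begin{lem}\label{lem:frac}
Let $U$ be a graphon and $P\subseteq[0,1]$. Suppose that every graph with $\chi_f>r$ has density zero in the restriction of $U$ to $P$. Then there is a random function $h\in L^2[0,1]$ with $0\leq h\leq\one_P$, $\langle h,Uh\rangle=0$ and $\E h=\one_P/r$.
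\end{lem}

\begin{proof}
Let $\mathcal I$ be the set of functions satisfying the first two conditions. Since $U$ is a compact operator, $\mathcal I$ is weakly compact.

Let $g$ be a probability density on $P$. Random graphs sampled from $U$ with vertex distribution $g$ almost surely have $\chi_f\leq r$, and so have independent sets containing at least a $1/r$ fraction of their vertices. After rearrangement, they converge in cut norm to $U$ on this probability space. The support of a weak limit of the indicators of those independent sets is a set $S\subseteq\{g>0\}$ with $\one_S\in\mathcal I$ and $\int_Sg\geq1/r$.

For arbitrary $g\in L^2$, apply this to the normalized positive part of $g\one_P$ (or take $h=0$ if that part vanishes). We get $\max_{h\in\mathcal I}\langle g,h\rangle\geq\langle g,\one_P/r\rangle$. By the Hahn--Banach theorem, $\one_P/r$ is in the closed convex hull of $\mathcal I$. It is therefore the barycentre of a probability measure on $\mathcal I$.
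\end{proof}

\subsection{The Limit Colouring}

Put $p_i=2\sigma_i/(2\sigma_i-1)\in(1,2]$. The next lemma is the main step of the proof.

\begin{lem}\label{lem:limit}
Let $W_1,\dots,W_q$ be graphons with sum $1$. For each $i$, let $[0,1]=D_i\sqcup P_i$, where $W_i=0$ on $D_i\times P_i$, every graph with $\chi_f>r_i$ has density zero in the restriction of $W_i$ to $P_i$, and
\begin{equation}\label{eq:norm}
\langle f,W_if\rangle\leq a_i^{1/\sigma_i}\|f\|_{p_i}^2\qquad\text{for all bounded $f\geq0$ supported on $D_i$.}
\end{equation}
Then there are a partition $A_1,\dots,A_s$ of $[0,1]$ and colours $c(1),\dots,c(s)$ such that
\begin{enumerate}[(a)]
\item $|A_b|=a_{c(b)}$, and $W_{c(b)}$ equals $1$ on $A_b\times A_b$ and $0$ on $A_b\times([0,1]\setminus A_b)$, and
\item for each $b$ and $i\neq c(b)$, there are $r_i$ parts, including $A_b$ and none of colour $i$, such that $W_i=1$ between any two of them.
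\end{enumerate}
\end{lem}

\begin{proof}
Let $J(x)=\{i:x\in D_i\}$. If $A\subseteq D_i$ and $W_i=1$ on $A\times A$, then \eqref{eq:norm} with $f=\one_A$ gives $|A|\leq a_i$. Call $A$ a \emph{block of colour $i$} if, in addition, $|A|=a_i$ and $J=\{i\}$ on $A$. For such a block, \eqref{eq:norm} with $f=\one_A+\varepsilon\one_{D_i\setminus A}$ gives
\[a_i^2+2\varepsilon\langle\one_A,W_i\one_{D_i\setminus A}\rangle\leq a_i^2+O(\varepsilon^{p_i}).\]
As $p_i>1$, it follows that $W_i=0$ between $A$ and its complement. In particular, distinct blocks are disjoint, so there are finitely many of them. To prove (a), we must show that they cover $[0,1]$.

Choose $h_1,\dots,h_q$ independently by applying Lemma~\ref{lem:frac} to each $(W_i,P_i,r_i)$, and set
\[g_i=r_ih_i+\one_{D_i},\qquad f=g_1\cdots g_q,\qquad \Lambda=\int f.\]
Then $\E g_i=1$, and so $\E f=1$ and $\E\Lambda=1$. Furthermore,
\begin{equation}\label{eq:support}
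g_i(x)W_i(x,y)g_i(y)=0\qquad\text{unless }x,y\in D_i.
\end{equation}
Since $f(x)\leq\prod_{j\notin J(x)}r_j$, we have
\begin{equation}\label{eq:lambda}
\sum_{i\in J(x)}(a_if(x))^{1/\sigma_i}\leq\lambda(J(x)),\qquad\text{where}\quad\lambda(J):=\sum_{i\in J}\prod_{j\in J\setminus\{i\}}r_j^{-1/\sigma_i}.
\end{equation}
Clearly $\lambda(\emptyset)=0$ and $\lambda(\{i\})=1$. We claim that $\lambda(J)<1$ if $|J|\geq2$. Let the members of $J$ play independent games in pairs, in which $i$ beats $j$ with probability $r_j^{-1/\sigma_i}$. By \eqref{eq:cond}, each game is drawn with positive probability. The claim follows because $\lambda(J)$ is the probability that some player wins all of its games.

Consider an outcome with $\Lambda\geq1$. Use \eqref{eq:support}, then \eqref{eq:norm}, then Jensen's inequality for the probability density $f/\Lambda$, and finally \eqref{eq:lambda}:
\begin{align*}
\Lambda^2=\sum_i\langle f\one_{D_i},W_if\one_{D_i}\rangle
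&\leq\sum_ia_i^{1/\sigma_i}\left(\int_{D_i}f^{p_i}\right)^{2/p_i}\\
&\leq\sum_i\Lambda^{1-1/\sigma_i}\int_{D_i}f\cdot(a_if)^{1/\sigma_i}
\leq\Lambda\int f(x)\lambda(J(x))\,dx\leq\Lambda^2.
\end{align*}
So equality holds throughout. Hence each $x$ in the support $A$ of $f$ has $J(x)=\{i\}$ and $f(x)=1/a_i$ for some $i$. By \eqref{eq:support} and $\sum_jW_j=1$, the colour $i$ is the same for all $x\in A$, and $W_i=1$ on $A\times A$. Thus $\Lambda a_i=|A|\leq a_i$, which shows that $\Lambda=1$ and that $A$ is a block.

We have proved that $\Lambda\leq1$ for every outcome. Since $\E\Lambda=1$, almost surely $\Lambda=1$ and $f=\one_A/|A|$ for a block $A$. Since $\E f=1$, the blocks $A_1,\dots,A_s$ cover $[0,1]$, and each occurs with positive probability. This proves (a).

Now fix $b$ and $i\neq c(b)$. Condition on values of $h_j$, for $j\neq i$, such that some block still occurs almost surely and $A_b$ occurs with positive probability. Let $\pi_{b'}$ be the conditional probability of $A_{b'}$, and let $L=\{b':\pi_{b'}>0\}$. Averaging over $h_i$ gives
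\[\prod_{j\neq i}g_j=\sum_{b'\in L}\pi_{b'}\one_{A_{b'}}/|A_{b'}|.\]
By \eqref{eq:support} and (a), each $W_j$ with $j\neq i$ vanishes between distinct blocks in $L$. So $W_i=1$ there. If $b'\in L$ and $c(b')\neq i$, then $f$ can equal $1/|A_{b'}|=\prod_{j\neq c(b')}r_j$ on $A_{b'}$ only if $g_i=r_i$ there. The last display then gives $\pi_{b'}=1/r_i$. In particular $\pi_b<1$, so $|L|\geq2$, and (a) shows that no block in $L$ has colour $i$. Therefore $|L|=r_i$, which proves (b).
\end{proof}

\subsection{Obtaining the Frame}

\begin{proof}[Proof of Lemma~\ref{lem:rough}]
Suppose that there are counterexamples $G^M$ for infinitely many $M$. Represent $G^M$ by $\{0,1\}$-valued graphons $W_1^M,\dots,W_q^M$ using a measure-preserving map from $[0,1]$ to its vertex set. The compactness theorem for graphons holds, with the same proof, for $q$-tuples; see~\cite{Lovasz,ADW}. So we may pass to a subsequence and choose the maps so that $W_i^M\to W_i$ in cut norm for every $i$. Then $\sum_iW_i=1$. Let $D_i$ be the union of those components of $W_i$ in which some rich graph has positive density, and let $P_i$ be its complement. Every rich graph has a rich component, so the only hypothesis of Lemma~\ref{lem:limit} left to check is \eqref{eq:norm}. As $p_i\leq2$, it suffices to do this for $f$ supported on one component $C\subseteq D_i$.

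For a graphon $U$ and $x\in C$, sample a $U$-random graph on the points $x,z_1,\dots,z_N$, where the $z_j$ are independent and uniform in $C$. Let $\pi_N(x,U)$ be the probability that the component of $z_1$ in the graph on $z_1,\dots,z_N$ is rich and contains a neighbour of $x$. An infinite sample from $W_i$ on $C$ is almost surely connected and contains a rich graph, and almost every $x\in C$ has positive degree. Hence $\pi_N(x,W_i)\to1$ as $N\to\infty$.

Fix $\varepsilon>0$, and choose $N$ with $\int_C(1-\pi_N(x,W_i))\,dx<\varepsilon/(2d)$. By the counting lemma, the same bound holds for $W_i^M$ when $M$ is large. So the set
\[C_M=\{x\in C:\pi_N(x,W_i^M)\geq1-1/(2d)\}\]
satisfies $|C\setminus C_M|\leq\varepsilon$. For any $x_1,\dots,x_d\in C_M$, with probability at least $1/2$ the component of $z_1$ is rich and contains a neighbour of every $x_l$. By the pigeonhole principle, Corollary~\ref{cor:count} applies in $G_i^M$ with $R=\emptyset$, some rich $K$ on at most $N$ vertices, and a constant $\beta=\beta(N,d,|C|)>0$.

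Given a homomorphism of $B_i$ into $C_M$, let $x_l$ be the image of the vertex matched to the $l$th terminal, or of an arbitrary vertex if that terminal is unmatched. We obtain
\[3a_i^{v_i-1}\geq t(H_i,G_i^M)\geq\beta^{v(F_i)^M}\,t(B_i,W_i^M\one_{C_M\times C_M}).\]
Since $v(B_i)\geq Mv(F_i)^M$, the last density is at most $(a_i+o(1))^{v(B_i)}$ as $M\to\infty$. By Lemma~\ref{lem:norm},
\[\langle f,W_i^Mf\rangle-2\varepsilon\|f\|_\infty^2\leq(a_i+o(1))^{1/\sigma_i}\|f\|_{p_i}^2.\]
Letting $M\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:norm}.

Take the partition from Lemma~\ref{lem:limit}, with rows given by part (b). Its measures sum to one, so $\sum_br_{c(b)}=\Pi$. Assign each vertex of $G^M$ independently to the part containing a uniformly random point of its preimage in $[0,1]$. With high probability, the parts have sizes $(a_{c(b)}+o(1))n$ and there are $o(n^2)$ wrong edges. Discarding the $o(n)$ vertices on more than $\eta n$ wrong edges leaves an $\eta$-frame, a contradiction.
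\end{proof}

\section{Proof of Theorem~\ref{th:main}: Exact Structure}\label{sec:exact}

By \eqref{eq:cond} and $\sigma_j\geq1$, we can fix $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
r_j(1-1/r_i)^{\sigma_i}\geq1+3\gamma\qquad\text{for all }i\neq j.
\end{equation}
Put $\sigma=\max_i\sigma_i$, $D=\lceil40(\sigma+1)\rceil$ and $\kappa=1/(20(D+1))$. Choose, in this order, a small $\theta>0$, a small $\eta>0$, a large $M$ and a large $v_0$, each in terms of all earlier parameters. Let $F_i=F(r_i,d,M)$, and let $H_i$ be as in Theorem~\ref{th:main}. By Lemma~\ref{lem:core}, $F_i$ is $d$-connected and $\chi(H_i)=r_i+1$. Write $v=\min_iv_i$, so that $v_i\leq v/\alpha$.

Let $n$ be large in terms of the $H_i$, and let $G$ minimize $m$. Then $m(G)\leq2$, so Lemma~\ref{lem:rough} gives an $\eta$-frame, which we fix. Note that $3s\leq\Pi$ and $a_i\geq3/\Pi$. Call a copy of $H_i$ in $G_i$ \emph{stray} if it meets some $A_b$ with $c(b)\neq i$. We will show that a vertex or edge that does not fit the frame lies in stray copies of very large weight, and then compare $G$ directly with a box colouring.

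\subsection{Bad Vertices and Edges}

A \emph{sample} is a tuple $z=(z_b,z_b')_{b\in[s]}$ of distinct vertices, with $z_b,z_b'\in A_b$, that spans no wrong edge. Let $\Gamma_i(z)$ be the subgraph of $G_i$ induced by the vertices $z_b,z_b'$ with $c(b)\neq i$. Both $z_b$ and $z_b'$ form an $r_i$-clique with the vertices $z_{b'}$ for $b'\in L(b,i)\setminus\{b\}$. Thus $\Gamma_i(z)$ is covered, and each of its proper $r_i$-colourings gives $z_b$ and $z_b'$ the same colour.

\begin{defn}
Let $R$ be a set of at most two vertices. A sample $z$ disjoint from $R$ \emph{rejects} $R$ if, for some $i$, the set $R$ is a clique of $G_i$ and $G_i[V(\Gamma_i(z))\cup R]$ is not $r_i$-colourable. The set $R$ is \emph{bad} if at least $\theta^{\Pi}n^{2s}/8$ samples reject $R$ but no proper subset of $R$.
\end{defn}

\begin{lem}\label{lem:bad}
If $R$ is bad, then the stray copies containing $R$ have total weight at least $(1+\gamma)^vn^{-|R|}$. In particular, $\emptyset$ is not bad.
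\end{lem}

\begin{proof}
Suppose that $z$ rejects $R$ in colour $i$ and rejects no proper subset. As $R$ is a clique, there is a component $K$ of $\Gamma_i(z)$ such that $K^+=G_i[V(K)\cup R]$ is not $r_i$-colourable. By minimality, every vertex of $R$ has a neighbour in $K$. So $K^+$ is an obstruction, and $v(K)\leq2s\leq M$. Also, $K$ contains the sampled vertices of some row $L=L(b,i)$. Label the vertices of $K$ by their positions in the sample. Then at least $2\beta n^{2s}$ samples give the same $i$, $L$ and $K^+$, where $\beta>0$ depends only on $\theta$ and $\Pi$.

Let $j\neq i$ minimize $r_j$. Take $\lceil(a_j-\eta)n\rceil$ vertices from each set of the row $L$. They induce a subgraph of $G_i$ with edge density at least $1-1/r_i-\Pi\eta$. Since $r_ia_j=r_ja_i$, inequality \eqref{eq:gamma} shows that the number of homomorphisms from $B_i$ to this subgraph is at least
\[\bigl(r_i(a_j-\eta)n\,(1-1/r_i-\Pi\eta)^{\sigma_i}\bigr)^{v(B_i)}\geq\bigl((1+2\gamma)a_in\bigr)^{v(B_i)}.\]
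Fix one of them, and define $x_1,\dots,x_d$ as in the proof of Lemma~\ref{lem:rough}. Let $y_l$ be a vertex of $K$ sampled from a set of $L$ that does not contain $x_l$. At most $2sd\eta n^{2s}\leq\beta n^{2s}$ samples send a wrong edge to some $x_l$. Hence Corollary~\ref{cor:count} applies with the constant $\beta$. In total we obtain at least
\[\beta^{v(F_i)^M}\bigl((1+2\gamma)a_i\bigr)^{v(B_i)}n^{v_i-|R|}\]
homomorphisms $H_i\to G_i$ whose image contains $R$. All but $O(n^{v_i-|R|-1})$ are injective, and these are stray copies. Their weight is at least $\frac12\beta^{v(F_i)^M}(1+2\gamma)^{v(B_i)}n^{-|R|}$, which suffices because $v_0$ is large. The last assertion follows from $m(G)\leq2$.
\end{proof}

Say that a vertex $x$ is \emph{attached} to $b\in[s]$ if all but at most $\theta n$ of the edges from $x$ to $A_b$ have colour $c(b)$. A vertex of $A_b$ is attached to $b$ and to no other index.

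\begin{lem}\label{lem:attach}
\begin{enumerate}[(a)]
\item The box can be partitioned into lines with directions $c(1),\dots,c(s)$.
\item If $\{x\}$ is not bad, then $x$ is attached to some index.
\item Suppose that distinct vertices $x$ and $y$ are attached only to $b$, and that neither $\{x\}$ nor $\{y\}$ is bad. If $xy$ has a colour $i\neq c(b)$, then $\{x,y\}$ is bad.
\end{enumerate}
\end{lem}

\begin{proof}
Take any vertices $x$ and $y$, possibly equal. For each index $b$, choose $z_b\in A_b$, requiring that $xz_b$ does not have colour $c(b)$ if $x$ is not attached to $b$. Choose $z_b'$ in the same way for $y$. Each vertex has at least $\theta n$ choices. As $\eta$ is small, at least $\theta^{\Pi}n^{2s}/2$ of these tuples are samples avoiding $x$ and $y$. Since $\emptyset$ is not bad, one of these samples does not reject $\emptyset$. If none of the at most four subsets of $\{x,y\}$ is bad, then we can choose one that rejects none of them. Fix such a sample $z$.

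For each colour $j$, let $\varphi_j$ be any proper $r_j$-colouring of $\Gamma_j(z)$. Let $\ell_b$ be the line in direction $c(b)$ whose $j$th coordinate is $\varphi_j(z_b)=\varphi_j(z_b')$ for $j\neq c(b)$. For $b\neq b'$, the edge $z_bz_{b'}$ has a colour $j\notin\{c(b),c(b')\}$, so $\ell_b$ and $\ell_{b'}$ are disjoint. As $\sum_br_{c(b)}=\Pi$, the lines partition the box. This proves (a).

Suppose that each $\varphi_j$ is extended properly to $x$. The point $(\varphi_1(x),\dots,\varphi_q(x))$ lies on some line $\ell_{b'}$. Then $xz_{b'}$ cannot have any colour other than $c(b')$, and so $x$ is attached to $b'$. Taking $y=x$ proves (b).

For (c), suppose that $\{x,y\}$ is not bad. Choose $\varphi_i$ together with a proper extension to $\{x,y\}$. If we choose the other $\varphi_j$ to extend to $x$, then the previous paragraph gives $b'=b$, and so $\varphi_i(x)=\varphi_i(z_b)$. If we instead choose them to extend to $y$, then it gives $\varphi_i(y)=\varphi_i(z_b')$. Thus $\varphi_i(x)=\varphi_i(y)$, although $xy\in E(G_i)$.
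\end{proof}

\subsection{Comparison With a Box Colouring}

Let $Z$ be the set of vertices $x$ for which $\{x\}$ is bad. Among the other vertices, let $U_b$ consist of those attached only to $b$, and let $Y_b$ consist of those attached to $b$ and to some other index. By Lemma~\ref{lem:attach}(b), the sets $Z$, $Y:=\bigcup_bY_b$ and $U_1,\dots,U_s$ partition the vertices. Let $X$ be the set of edges that lie inside some $U_b$ and do not have colour $c(b)$. Put
\[\zeta:=|Z|/n+|X|/n^2.\]
A copy of $H_i$ contains at most $(v/\alpha)^2$ sets of size one or two. So Lemmas~\ref{lem:bad} and~\ref{lem:attach}(c) show that
\begin{equation}\label{eq:stray}
\text{the stray copies have total weight at least }(1+\gamma)^v(\alpha/v)^2\zeta.
\end{equation}
In particular, $|Z|\leq\eta n$. The set $Y$ avoids every $A_b$, so $|Y|\leq\eta n$. Also, $A_b\setminus Z\subseteq U_b$, and $U_b\cup Y_b$ avoids $A_{b'}$ for $b'\neq b$. Therefore
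\begin{equation}\label{eq:sizes}
|U_b|\geq2n/\Pi\qquad\text{and}\qquad|U_b\cup Y_b\cup Z|\leq(a_{c(b)}+3\eta)n\leq(1+\Pi\eta)a_{c(b)}n.
\end{equation}

Obtain $G'$ from $G$ by giving all edges inside each $U_b$ the colour $c(b)$. The next lemma says that a vertex of $Y_b$ contributes more than half as much as a vertex of $U_b$.

\begin{lem}\label{lem:half}
Let $i=c(b)$, $u=|U_b|$ and $y=|Y_b|$, and put $T_j=\binom{v_i}{j}(y)_j(u)_{v_i-j}2^{-j}$. At least $\sum_{j=0}^{v_i}T_j$ copies of $H_i$ in $G'_i[U_b\cup Y_b]$ meet $U_b$. If $y>0$, then there are strictly more.
\end{lem}

\begin{proof}
There are $T_0$ copies inside $U_b$, so assume that $y>0$. Let $j_0=\min\{\lfloor\kappa v_i\rfloor,\lceil y/2\rceil\}$ and $1\leq j\leq j_0$. As $e(H_i)\leq(\sigma+1)v_i$, at most $v_i/20$ vertices of $H_i$ have degree greater than $D$. Choosing vertices greedily, we find at least $(0.9v_i)^j/j!\geq0.9^j\binom{v_i}{j}$ independent $j$-sets $I$ whose vertices have degree at most $D$.

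Every vertex of $Y_b$ has at most $(\theta+\eta)n\leq2\theta n$ non-neighbours in $U_b$ in colour $i$. So at most $2\sqrt\theta n$ vertices of $U_b$ have more than $\sqrt\theta y$ non-neighbours in $Y_b$. Given $I$, embed $H_i-I$ in $U_b$ so that the neighbours of $I$ avoid these vertices. There are at least $(1-2\Pi\sqrt\theta)^{Dj}(u)_{v_i-j}$ ways to do this. Then embed $I$ in $Y_b$ one vertex at a time. More than $y/2$ vertices are unused at each step, so there are at least $(1-2D\sqrt\theta)^j(y)_j$ ways. As $\theta$ is small, the number of copies with exactly $j$ vertices in $Y_b$ is at least $(0.9\cdot0.9\cdot2)^jT_j\geq1.6T_j$.

For $j_0\leq j<\min\{y,v_i\}$, we have
\[\frac{T_{j+1}}{T_j}=\frac{(v_i-j)(y-j)}{2(j+1)(u-v_i+j+1)}\leq\frac{\max\{y/\kappa,\,v_i\}}{u-v_i}\leq\frac14,\]
because either $j+1>\kappa v_i$ or $y-j\leq j$. Hence $\sum_{j>j_0}T_j\leq T_{j_0}/3$. This is smaller than the surplus $0.6T_{j_0}>0$.
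\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Using the lines from Lemma~\ref{lem:attach}(a), form a random box colouring $G^*$ as follows. Put $U_b$ in part $b$ and $Z$ in part $1$. Put each vertex of $Y$, independently, in a uniformly random part among those to which it is attached. A vertex of $Y_b$ enters part $b$ with probability at most $1/2$. So the expected number of copies of $H_{c(b)}$ in part $b$ that avoid $Z$ is at most the sum $\sum_jT_j$ of Lemma~\ref{lem:half}.

Let $\omega=2\Pi(v/\alpha)^2(1+\Pi\eta)^{v/\alpha}$. By \eqref{eq:sizes}, all possible copies of $H_{c(b)}$ in $U_b\cup Y_b\cup Z$ through a given vertex have total weight at most $\omega/n$. Those through a given pair have total weight at most $\omega/n^2$. Thus the copies in $G^*$ that meet $Z$ weigh at most $\omega|Z|/n$. Likewise, the copies from Lemma~\ref{lem:half} that are absent from $G$ use an edge of $X$, and so weigh at most $\omega|X|/n^2$.

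The copies from Lemma~\ref{lem:half} are distinct for different $b$, and none of them is stray. Together with \eqref{eq:stray}, this gives
\[m(G)-\E\,m(G^*)\geq\bigl((1+\gamma)^v(\alpha/v)^2-\omega\bigr)\zeta,\]
with strict inequality if $Y\neq\emptyset$. The coefficient of $\zeta$ is positive, because $(1+\Pi\eta)^{1/\alpha}<1+\gamma$ and $v_0$ is large. Since $G$ is a minimizer, $X$, $Y$ and $Z$ are all empty. So $G^*$ has parts $U_1,\dots,U_s$ and agrees with $G$ inside them. Finally, $m(G)\leq m(G^*)$ shows that $G$ has no copies other than those inside the parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graft}]
Take all $r_i=k-1$ and all $\sigma_i=\sigma:=\max\{1,\log_2(k-1)-\varepsilon\}$. Then \eqref{eq:cond} holds. In case (i), $B$ is $\sigma$-Sidorenko by definition. In case (ii), add at most $v(B)/2$ edges so that one vertex is joined to the whole of the other side. The new graph is Sidorenko by a theorem of Conlon, Fox and Sudakov~\cite{CFS}, and so $B$ is again $\sigma$-Sidorenko. Apply Theorem~\ref{th:main} with all $H_i=H$. Every box colouring has $(k-1)^{q-1}$ parts and $\sum_b(|A_b|)_{v(H)}$ monochromatic copies of $H$. By strict convexity, the part sizes in an optimal one differ by at most one.
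\end{proof}

\section{Beating the Tur\'an Colouring}\label{sec:neg}

We first consider uniqueness. The recolouring in the next proof also arises for odd cycles; see~\cite{HLYC}.

\begin{lem}\label{lem:bridge}
No pair of $2$-connected graphs of chromatic number at least four is a bonbon pair. For $q=2$, every pair as in Theorem~\ref{th:main} is multiplicity good, and it is a bonbon pair if both grafts use a single matching edge.
\end{lem}

\begin{proof}
In a Tur\'an colouring, give one edge between two cliques the colour of the cliques. This edge is a bridge in its colour, so it lies in no monochromatic copy of a $2$-connected graph. This proves the first assertion.

When $q=2$, lines in different directions meet. So in a box colouring one colour $G_i$ is a complete $r_i$-partite graph. By convexity, an optimal box colouring is a Tur\'an colouring, and it has $m=1-o(1)$. Hence the pair is multiplicity good. If both graphs have a bridge, then any edge between two parts in the colour of the parts would lie in a copy that is not inside a part. By Theorem~\ref{th:main}, a minimizer has no such edge.
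\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pairs}]
Let $r_i=k_i-1$ and $\sigma_i=d_i/2$, so that (a) is \eqref{eq:cond}. Suppose that (a) holds. Let $B_i$ be the Cartesian product of a long even cycle with $d_i-2$ copies of $K_2$, where the lengths are chosen so that $v(B_1)=v(B_2)$. This graph is $d_i$-regular and $d_i$-connected. It is Sidorenko because Cartesian products with trees preserve that property~\cite{KLL}. Apply Theorem~\ref{th:main}, with $d=\max\{d_1,d_2\}$ and $\alpha=1/2$, and Lemma~\ref{lem:bridge}. Grafts with one matching edge give (b). Grafts with $d_i$ matching edges are $d_i$-connected and give (c).

If (a) fails, choose $p\in[0,1]$ with $p\leq r_2^{-2/d_1}$ and $1-p\leq r_1^{-2/d_2}$, and let $G_1$ be a random graph of density $p$. If each $H_i$ has minimum degree at least $d_i$, whether or not it is connected, then
\[\E\,m(G)\leq r_2^{v_1-1}p^{d_1v_1/2}+r_1^{v_2-1}(1-p)^{d_2v_2/2}\leq\frac1{r_2}+\frac1{r_1}<1.\]
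So the pair is not multiplicity good, and both (b) and (c) fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:degree}]
Condition (a) holds for $d\leq2$, so we may assume that $d\geq2$. If (a) holds, then grafts of the graphs used in the previous proof give (b) by Lemma~\ref{lem:bridge}, with $H_1=H_2$, and give (c) by Theorem~\ref{th:graft}. Theorem~\ref{th:pairs} shows that (b) implies (a).

Finally, let $r=k-1$, and let $H$ be connected and $k$-chromatic with $e(H)\geq v(H)\log_2r$. Split the vertices into equal parts indexed by $[r]^{q-2}$. Colour an edge between two parts by the first coordinate in which they differ, and colour the edges inside the parts randomly with the last two colours. The first $q-2$ colours are $r$-partite, so
\[c_q(H)\leq r^{-(q-2)(v(H)-1)}2^{1-e(H)}\leq\frac2r\cdot r^{-(q-1)(v(H)-1)}.\]
Thus \eqref{eq:turan} is strict for $H$, and (c) implies (a).
\end{proof}

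\begin{proof}[Proof of Proposition~\ref{prop:clique}]
Let $p=k^{-3/4}$ and $N=\lceil p^{-d^2}\rceil$. Let $\Gamma$ be a random graph of density $p$ on $N$ vertices, with a loop added at every vertex. Then
\[\E\,t(K_{d,d},\Gamma)\leq p^{d^2}+\binom{2d}2/N\leq2d^2p^{d^2}.\]
The complement of $\Gamma$ contains $K_k$ with probability at most $N^ke^{-p\binom k2}$, which tends to $0$ as $k\to\infty$. So we can fix $\Gamma$ with a $K_k$-free complement and with $t(K_{d,d},\Gamma)\leq4d^2p^{d^2}$. Colour a balanced blow-up of $\Gamma$ red and all other edges blue. There is no blue copy of $H$.

Let $B$ be the given $d$-regular bipartite subgraph. Galvin and Tetali~\cite{GT} proved that $t(B,\Gamma)\leq t(K_{d,d},\Gamma)^{v(B)/(2d)}$ for every such $B$ and every graph $\Gamma$, with loops allowed. Hence, for large $k$,
\[c_2(H)\leq t(B,\Gamma)\leq\bigl((2d)^{1/d}p^{d/2}\bigr)^{v(B)}\leq(2k^{-9/8})^{0.9v(H)}<k^{-v(H)}.\qedhere\]
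\end{proof}

\section{Conclusion}\label{sec:concl}

A graft $H$ of $B$ satisfies $c_2(H)\leq c_2(B)$, so it can be multiplicity good only if $c_2(B)$ is not too small. It would be interesting to know whether this is the only obstacle, even when $B$ is not bipartite.

\begin{ques}
Given $k\geq4$, $\Delta$ and $\varepsilon\in(0,1)$, is there a $k$-chromatic graph $F$ such that every large connected graph $B$ with maximum degree at most $\Delta$ and $c_2(B)\geq(k-1-\varepsilon)^{-v(B)}$ has a multiplicity good graft on $F$?
\end{ques}

Because Lemma~\ref{lem:rough} is proved by compactness, we have no bound on the size of $F$.

\begin{ques}
How large is the smallest $4$-chromatic bonbon of minimum degree three?
\end{ques}

For two colours, all optimal colourings for our $2$-connected examples differ from a Tur\'an colouring in $o(n^2)$ edges. This leaves open an asymptotic version of~\cite[Question 6.1]{HLN}.

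\begin{ques}
Let $H$ be multiplicity good with $\chi(H)\geq4$. Must every optimal $2$-colouring of $K_n$ differ from a Tur\'an colouring in $o(n^2)$ edges?
\end{ques}

\begin{thebibliography}{99}
\small
\bibitem{ADW} R. Abraham, J.-F. Delmas and J. Weibel, Probability-graphons: limits of large dense weighted graphs, arXiv:2312.15935.
\bibitem{BEL} S. A. Burr, P. Erd\H{o}s and L. Lov\'asz, On graphs of Ramsey type, \emph{Ars Combin.} 1 (1976), 167--190.
\bibitem{BR} S. A. Burr and V. Rosta, On the Ramsey multiplicities of graphs---problems and recent results, \emph{J. Graph Theory} 4 (1980), 347--361.
\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, An approximate version of Sidorenko's conjecture, \emph{Geom. Funct. Anal.} 20 (2010), 1354--1366.
\bibitem{Erdos} P. Erd\H{o}s, On the number of complete subgraphs contained in certain graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 459--464.
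\bibitem{Fox} J. Fox, There exist graphs with super-exponential Ramsey multiplicity constant, \emph{J. Graph Theory} 57 (2008), 89--98.
\bibitem{FW} J. Fox and Y. Wigderson, Ramsey multiplicity and the Tur\'an coloring, \emph{Adv. Comb.} (2023), Paper No. 2.
\bibitem{GT} D. Galvin and P. Tetali, On weighted graph homomorphisms, in \emph{Graphs, Morphisms and Statistical Physics}, Amer. Math. Soc., 2004, 97--104.
\bibitem{Goodman} A. W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.
\bibitem{GL} D. Greenwell and L. Lov\'asz, Applications of product colouring, \emph{Acta Math. Acad. Sci. Hungar.} 25 (1974), 335--340.
\bibitem{HR} J. Hladk\'y and I. Rocha, Independent sets, cliques, and colorings in graphons, arXiv:1712.07367.
\bibitem{HLYC} T. Huang, J. Lu, J. Yang and Y. Chen, Ramsey multiplicity and extremal colorings for odd cycles, arXiv:2609.07285.
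\bibitem{HLN} J. Hyde, J.-b. Lee and J. A. Noel, Tur\'an colourings in off-diagonal Ramsey multiplicity, arXiv:2309.06959.
\bibitem{Janson} S. Janson, Connectedness in graph limits, arXiv:0802.3795.
\bibitem{JS} M. Jenssen and J. Skokan, Exact Ramsey numbers of odd cycles via nonlinear optimisation, \emph{Adv. Math.} 376 (2021), 107444.
\bibitem{KLL} J. H. Kim, C. Lee and J. Lee, Two approaches to Sidorenko's conjecture, \emph{Trans. Amer. Math. Soc.} 368 (2016), 5057--5074.
\bibitem{LLLZ} Y. Li, W. Lin, H. Liu and S. Zhang, Spectral Sidorenko inequalities and edge-spectral supersaturation, arXiv:2605.26614.
\bibitem{Lovasz} L. Lov\'asz, \emph{Large Networks and Graph Limits}, Amer. Math. Soc., 2012.
\bibitem{OpenAI} OpenAI, A counterexample to Sidorenko's conjecture, preprint, 2026, github.com/openai/math.
\bibitem{Sid89} A. Sidorenko, Cycles in graphs and functional inequalities, \emph{Math. Notes} 46 (1989), 877--882.
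\bibitem{Sid93} A. Sidorenko, A correlation inequality for bipartite graphs, \emph{Graphs Combin.} 9 (1993), 201--204.
\bibitem{Thomason} A. Thomason, A disproof of a conjecture of Erd\H{o}s in Ramsey theory, \emph{J. London Math. Soc.} 39 (1989), 246--255.
\bibitem{Zhu} X. Zhu, The fractional version of Hedetniemi's conjecture is true, \emph{European J. Combin.} 32 (2011), 1168--1175.
\end{thebibliography}

\end{document}
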